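\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\s}{\sigma}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\St}{\mathop{\rm Stab}\nolimits}
\newcommand{\entry}[1]{\medskip\noindent{\boldmath\textbf{#1}.}}

\title{On the number of groups generated by 3-state automata\\ over a 2-letter alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Very small automata already generate groups as different as the lamplighter group, the Basilica group and a free group. This suggests listing all groups generated by $(m,n)$-automata, that is, by invertible automata with $m$ states over $n$ letters, for small $m$ and $n$. The $(2,2)$-automata generate six groups~\cite{GNS}.

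The case $(3,2)$ was taken up by Bondarenko, Grigorchuk, Kravchenko, Muntyan, Nekrashevych, Savchuk and \v{S}uni\'c~\cite{B}. They numbered the $5832$ automata and showed that these generate at most $122$ groups up to isomorphism. Muntyan~\cite{M} lowered the bound to $115$ (see also~\cite{GS}), and we know of no later improvement. Our main result is the following.

\begin{theorem}\label{upper}
Up to isomorphism, $(3,2)$-automata generate at most $113$ groups.
\end{theorem}

Write $G_n$ for the group generated by automaton $[n]$ in the numbering of~\cite{B}. The gain over $115$ comes from the isomorphisms
\[ G_{864}\cong G_{874}\cong G_{882}, \]
which require a simultaneous change of the generators and of the coordinates on the tree. We also prove seven simpler isomorphisms, so that Theorem~\ref{upper} depends only on~\cite{B}. These seven lead from $122$ to Muntyan's bound, and we claim no credit for them. In particular, $G_{920}\cong G_{2401}$ and $G_{939}\cong G_{2361}\cong G_{2365}$ are due to Muntyan, as reported in~\cite{DER}.

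To decide whether such a bound is sharp, one has to tell the groups apart. The need for new invariants was pointed out in~\cite{B}, along with the suggestion to use rigidity of actions on rooted trees. We follow this suggestion and obtain isomorphism invariants that can be read from a wreath recursion. They give what appears to be the first lower bound that goes substantially beyond the groups of known structure.

\begin{theorem}\label{lower}
Up to isomorphism, $(3,2)$-automata generate at least $64$ groups.
\end{theorem}

For two natural subclasses the upper and lower bounds meet. The first of them contains the automata $[864]$, $[874]$ and $[882]$.

\begin{theorem}\label{exact}
Up to isomorphism, the $(3,2)$-automata in which every state has order at most $2$ generate exactly $28$ groups. These are the groups $G_n$ for
\begin{gather*}
n=1,\ 730,\ 739,\ 748,\ 752,\ 775,\ 779,\ 802,\ 820,\ 838,\ 846,\ 847,\ 856,\ 860,\\
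869,\ 874,\ 878,\ 883,\ 887,\ 891,\ 923,\ 937,\ 941,\ 959,\ 963,\ 968,\ 1090,\ 2277.
\end{gather*}
The $(3,2)$-automata with a trivial state generate exactly $16$ groups. These are the groups $G_n$ for
\[ n=1,\ 730,\ 731,\ 750,\ 771,\ 820,\ 821,\ 847,\ 849,\ 852,\ 929,\ 1090,\ 2212,\ 2841,\ 2850,\ 2853. \]
\end{theorem}

We do not determine the exact number for the whole class. We have found no isomorphisms among the remaining $113$ groups, but our invariants do not separate all of them. The proof of Theorem~\ref{upper} is in Section~\ref{s:iso} and can be read directly after Section~\ref{s:tree}.

\section{Automorphisms of the binary tree}\label{s:tree}

We keep the conventions of~\cite{B}. Let $X=\{0,1\}$, and let $\s$ be the transposition of $X$. An automorphism $g$ of the tree $X^*$ is written $g=\alpha(g_0,g_1)$, where $\alpha\in\{1,\s\}$ and $g(xw)=\alpha(x)g_x(w)$. It is \emph{active} if $\alpha=\s$. The automorphism $\s(1,1)$ is also denoted by $\s$. Sections of a product are given by $(gh)_x=g_{h(x)}h_x$. In particular,
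\[ \bigl(\s(g_0,g_1)\bigr)^2=(g_1g_0,\,g_0g_1),\qquad \bigl(\s(g_0,g_1)\bigr)^{-1}=\s(g_1^{-1},g_0^{-1}). \]
A group is \emph{self-similar} if it contains the sections of its elements. A wreath recursion has a unique solution in $\Aut(X^*)$. If both sections of every active state of an automaton coincide, then all states have order at most $2$.

Exchanging the two letters in a wreath recursion replaces the group by a conjugate. So does the following standard change of coordinates (see~\cite[Chapter~2]{N}), which is immediate from the product formula.

\begin{lemma}\label{basis}
Let $h_0,h_1\in\Aut(X^*)$, and define $\gamma$ by $\gamma=(h_0\gamma,h_1\gamma)$. Then $g^\gamma=\gamma^{-1}g\gamma$ has the same root permutation as $g$, and its section at $x$ is $(h_{g(x)}^{-1}g_xh_x)^\gamma$.
\end{lemma}

\section{Weakly branch groups and their invariants}

We call a self-similar group $G$ \emph{self-replicating} if it has an active element and the homomorphism $\varphi:\St_G(1)\to G$, $g\mapsto g_0$, is onto. Such a group is level transitive, and
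\[ K(G)=\{y:(y,1)\in G\}=\{y:(1,y)\in G\} \]
is a normal subgroup of $G$. A level transitive group is \emph{weakly branch} if below every vertex some nontrivial element is supported. A group of tree automorphisms with a weakly branch subgroup is itself weakly branch. We use two known results.

\begin{itemize}
\item Every isomorphism between weakly branch groups is conjugation by a homeomorphism of the boundary $X^\omega$ (Lavreniuk and Nekrashevych~\cite{LN}; see also Rubin~\cite{R}).
\item A weakly branch group satisfies no nontrivial law (see~\cite{A}). Hence it is not virtually solvable.
\end{itemize}
A weakly branch group is not virtually free either, since it contains a direct product of two infinite groups.

\begin{lemma}\label{wb}
Let $G$ be finitely generated and self-replicating. If $K=K(G)$ is infinite and $G/K$ is virtually nilpotent, then $G$ is weakly branch.
\end{lemma}

\begin{proof}
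Put $K_1=K$ and $K_{m+1}=\{y:(y,1)\in K_m\}$. We must show that every $K_m$ is nontrivial. We claim that $K_m$ contains a term $\gamma_j(U)$ of the lower central series of some normal subgroup $U$ of finite index in $G$.

For $m=1$ this is the hypothesis. Suppose that it holds for $m$. Shrinking $U$ and increasing $j$, we may assume that $U\le\St_G(1)$ and $\gamma_j(U)\le K\cap K_m$. The subgroup $V=U\cap\varphi(U)$ is normal and has finite index. With $j$ copies of $V$ and of $U$ in the commutators, we have
\[ \gamma_{2j}(V)\times1\le[K,V,\dots,V]\times 1\le[K\times1,U,\dots,U]\le\gamma_j(U)\le K_m. \]
Thus $\gamma_{2j}(V)\le K_{m+1}$, which proves the claim.

If some $K_m$ were trivial, $G$ would be virtually nilpotent. But $\varphi$ maps a subgroup of finite index onto $G$ with infinite kernel $1\times K$. Comparing Hirsch lengths gives a contradiction.
\end{proof}

Call $G$ \emph{balanced} if the two sections of each of its elements have the same root permutation. It suffices to check this on generators. Let $E(G)$ be the space of continuous functions $f:X^\omega\to\Z/2\Z$ such that $f\circ g-f$ is constant for every $g\in G$. Denote by $x_i$ the $i$th letter, viewed as a function. Then $E(G)$ contains $1$ and $x_1$, and it contains $x_2$ exactly when $G$ is balanced. The next lemma is in the spirit of the uniqueness theorem of~\cite{GW}.

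\begin{lemma}\label{eigen}
If $G$ is self-replicating and not balanced, then $E(G)$ is spanned by $1$ and $x_1$.
\end{lemma}

\begin{proof}
Otherwise choose $f\in E(G)$ outside this span and depending on the shortest possible prefix. By self-replication, the functions $w\mapsto f(0w)$ and $w\mapsto f(1w)$ lie in $E(G)$. They depend on a shorter prefix, so they lie in the span of $1$ and $x_1$. Hence $f=\alpha(x_1)x_2+\beta(x_1)$ for some functions $\alpha\ne0$ and $\beta$. Applying an active element shows that $\alpha(0)=\alpha(1)$. Therefore $x_2\in E(G)$, a contradiction.
\end{proof}

Let $A(G)$ be the abelianization of $G$ modulo torsion, and write $[g]$ for the class of $g$. For self-similar $G$, define an endomorphism $T$ and a subgroup $N$ of $A(G)$ by
\[ T[g]=[g_0]+[g_1],\qquad N=\{[g_0]-[g_1]:g\in\St_G(1)\}. \]

\begin{proposition}\label{inv}
Let $G$ and $G'$ be isomorphic self-replicating weakly branch groups. Then both are balanced or neither is. In the second case there are isomorphisms $\theta_i:A(G)\to A(G')$, $i\ge0$, such that
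\[ \theta_{i+1}T=T'\theta_i,\qquad\theta_i(N)=N'. \]
In particular, $A(G)/(N+T^jN)\cong A(G')/(N'+T'^jN')$ for all $j\geq1$.
\end{proposition}

\begin{proof}
There is a homeomorphism $h$ with $hGh^{-1}=G'$. It identifies $E(G)$ with $E(G')$, so the first claim follows from Lemma~\ref{eigen}.

Suppose that the groups are not balanced. By the same lemma, $h(xw)=\pi(x)h_x(w)$ for a permutation $\pi$ and homeomorphisms $h_0,h_1$. The section of $hgh^{-1}$ at $\pi(x)$ is $h_{g(x)}g_xh_x^{-1}$. Letting $g$ range over $\St_G(1)$ gives $h_0Gh_0^{-1}=G'$. Taking $g$ active then gives $h_1\in G'h_0$.

Let $\theta$ and $\theta^+$ be the isomorphisms $A(G)\to A(G')$ induced by $h$ and $h_0$. Adding the classes of the two sections of $hgh^{-1}$ gives $T'\theta=\theta^+T$. Subtracting them, for inactive $g$, gives $N'=\theta^+(N)$. Set $\theta_0=\theta^+$, and repeat the construction with $h_0$ in place of $h$. Finally, $\theta_j$ maps $N$ onto $N'$ and $T^jN$ onto $T'^jN'$.
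\end{proof}

\section{Tables of recursions and invariants}\label{s:tables}

In the tables $\bar x$ means $x^{-1}$. An entry such as $\s bb,cb,aa$ stands for the automaton $a=\s(b,b)$, $b=(c,b)$, $c=(a,a)$. In Table~\ref{t1} the states are involutions, and we put
\[ p=ab,\qquad q=bc,\qquad r=ca. \]
In Table~\ref{t2} we put
\[ p=ab^{-1},\qquad q=bc^{-1},\qquad r=ca^{-1}. \]
In both cases $pqr=1$, and $R_n=\langle p,q\rangle$ is a self-similar subgroup of $G_n$. The element $z$ in each row equals $(y,1)$ or $(1,y)$.

Let $M=\Z^2$ be the abelianization of the free group on $p,q$. The formula $T[w]=[w_0]+[w_1]$ defines an endomorphism of $M$, with trace $t$ and determinant $\Delta$. Exactly one of $p,q,r$ is inactive. Call it $u$, and put
\[ \nu=[u_0]-[u_1],\qquad d_j=|\det(\nu,T^j\nu)|. \]
Thus $M/(\Z\nu+\Z T^j\nu)$ has order $d_j$, or is infinite if $d_j=0$. By the Cayley--Hamilton theorem, $d_2=|t|d_1$ and $d_3=|t^2-\Delta|d_1$.

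\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|lll|ll|c|c}
$n$&$a,b,c$&$p$&$q$&$r$&$z$&$y$&$t,\Delta$&$d_1,d_2,d_3$\\\hline
775&$\s aa,cb,aa$&$\s(\bar r,p)$&$(r,\bar p)$&$\s(1,1)$&$q^2$&$\bar p^2$&&\\
779&$\s bb,cb,aa$&$\s(q,1)$&$(r,\bar p)$&$\s(p,p)$&$q^2r^2$&$r^2p^2$&$-1,2$&$2,2,2$\\
856&$\s aa,cb,ba$&$\s(\bar r,p)$&$(\bar q,\bar p)$&$\s(1,\bar p)$&$q\bar r^2$&$\bar qp$&$1,-1$&$5,5,10$\\
860&$\s bb,cb,ba$&$\s(q,1)$&$(\bar q,\bar p)$&$\s(p,1)$&$qr^2$&$\bar qp$&$-1,1$&$3,3,0$\\
869&$\s bb,ac,ba$&$\s(\bar p,q)$&$(p,r)$&$\s(p,1)$&$q\bar r^2$&$r\bar p$&$-2,1$&$4,8,12$\\
874&$\s aa,bc,ba$&$\s(p,\bar r)$&$(1,r)$&$\s(1,\bar p)$&$q$&$r$&$1,-1$&$1,1,2$\\
878&$\s bb,bc,ba$&$\s(1,q)$&$(1,r)$&$\s(p,1)$&$q$&$r$&$-1,1$&$1,1,0$\\
883&$\s aa,cc,ba$&$\s(\bar r,\bar r)$&$(\bar q,r)$&$\s(1,\bar p)$&$q^2p^2$&$\bar q^2\bar r^2$&$0,-2$&$2,0,4$\\
887&$\s bb,cc,ba$&$\s(q,q)$&$(\bar q,r)$&$\s(p,1)$&$q^2p^2$&$r^2q^2$&$-2,2$&$2,4,4$\\
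923&$\s bb,ab,ca$&$\s(\bar p,1)$&$(\bar r,\bar p)$&$\s(p,\bar q)$&$q\bar p^2$&$\bar rp$&$0,-1$&$4,0,4$\\
937&$\s aa,cb,ca$&$\s(\bar r,p)$&$(1,\bar p)$&$\s(1,r)$&$q$&$\bar p$&$2,1$&$1,2,3$\\
941&$\s bb,cb,ca$&$\s(q,1)$&$(1,\bar p)$&$\s(p,\bar q)$&$q$&$\bar p$&$0,1$&$1,0,1$\\
959&$\s bb,bc,ca$&$\s(1,q)$&$(q,r)$&$\s(p,\bar q)$&$q\bar p^2$&$r\bar q$&$0,1$&$5,0,5$\\
963&$\s cc,bc,ca$&$\s(\bar q,1)$&$(q,r)$&$\s(\bar r,1)$&$qr^2$&$q\bar r$&$0,-1$&$3,0,3$
\end{tabular}
\caption{Automata whose states are involutions.}\label{t1}
\end{table}

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|lll|ll|c|c|c|c}
$n$&$a,b,c$&$p$&$q$&$r$&$z$&$y$&$t,\Delta$&$d_1,d_2,d_3$&$e$&$\beta$\\\hline
744&$\s cb,ba,aa$&$\s(\bar q,\bar p)$&$(\bar p,1)$&$\s(p,\bar r)$&$q$&$\bar p$&$-1,-1$&$1,1,2$&$2,2,1$&1\\
885&$\s ca,cc,ba$&$\s(1,\bar r)$&$(\bar q,r)$&$\s(1,q)$&$qr^2$&$rq$&$-1,-1$&$1,1,2$&$2,1,2$&2\\
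749&$\s ba,ca,aa$&$\s(q,1)$&$(r,1)$&$\s(1,p)$&$q$&$r$&$-1,1$&$1,1,0$&$4,2,1$&2\\
969&$\s cb,cc,ca$&$\s(1,q)$&$(1,r)$&$\s(p,1)$&$q$&$r$&$-1,1$&$1,1,0$&$2,1,4$&1\\
2207&$\s ba,\s ca,aa$&$(1,q)$&$\s(r,1)$&$\s(1,p)$&$p$&$q$&$-1,1$&$1,1,0$&$4,2,1$&3\\
2209&$\s ab,\s ca,aa$&$(\bar p,\bar r)$&$\s(r,1)$&$\s(p,1)$&$pr^2$&$\bar rp$&$-1,1$&$3,3,0$&$4,2,1$&\\
753&$\s cb,ca,aa$&$\s(1,\bar p)$&$(r,1)$&$\s(p,\bar r)$&$q$&$r$&$-2,1$&$1,2,3$&$4,2,3$&2\\
888&$\s cb,cc,ba$&$\s(1,q)$&$(\bar q,r)$&$\s(p,q)$&$qp^2$&$rq$&$-2,1$&$1,2,3$&$2,3,4$&4\\
2213&$\s bc,\s ca,aa$&$(r,q)$&$\s(r,1)$&$\s(\bar r,p)$&$p\bar q^2$&$q\bar r$&$-2,1$&$4,8,12$&$4,2,3$&\\
965&$\s ba,cc,ca$&$\s(q,\bar r)$&$(1,r)$&$\s(1,\bar q)$&$q$&$r$&$0,1$&$1,0,1$&$2,1,2$&1\\
2236&$\s ab,\s cb,aa$&$(1,\bar r)$&$\s(r,\bar p)$&$\s(p,1)$&$p$&$\bar r$&$0,1$&$1,0,1$&$2,2,1$&2\\
776&$\s ba,cb,aa$&$\s(q,p)$&$(r,\bar p)$&$\s(1,p)$&$qr^2$&$rp$&$0,1$&$2,0,2$&$2,2,1$&\\
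2234&$\s ba,\s cb,aa$&$(p,q)$&$\s(r,\bar p)$&$\s(1,p)$&$p\bar r^2$&$q\bar p$&$0,1$&$5,0,5$&$2,2,1$&
\end{tabular}
\caption{Automata having an inactive state with equal sections.}\label{t2}
\end{table}

For Table~\ref{t2} we identify $M$ with the vectors of coordinate sum $0$ in the abelianization $\Z^3$ of the free group on $a,b,c$. The same formula defines $T$ on $\Z^3$, where it doubles the coordinate sum. The column $e$ gives the primitive positive vector with $Te=2e$, and $k$ denotes its coordinate sum. When $d_1=1$ we can write
\[ e=k[a]+\alpha\nu+\beta T\nu \]
with integers $\alpha,\beta$. The last column gives $\beta$ modulo $k$, up to sign.

The following facts can be read from each row.
\begin{enumerate}
\item[(a)] At a suitable letter, the sections of $u$ and of the squares of the two active elements among $p,q,r$ generate $R_n$. Hence $R_n$ is self-replicating. So is $G_n$, since it is generated by $R_n$ and a section of an inactive state.
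\item[(b)] The element $y$ belongs to a basis of the free group on $p,q$, except for $n=775,779,883,887$. For the last three, $y$ is the product of the squares of two basis elements. For $n=775$ we have $y=p^{-2}$ and $r^2=1$. So $R_n/K(R_n)$ is a quotient of $\Z$, of the Klein bottle group or of $D_\infty$, and it is virtually abelian.
\item[(c)] The groups $R_n$ and $G_n$ are balanced for $n=775,779$, and for no other $n$.
\end{enumerate}

\section{Proofs}

\subsection{Isomorphisms}\label{s:iso}

We begin with the two isomorphisms that take the bound below $115$. Recall that $G_{874}$ is defined by
\begin{equation}\label{874}
a=\s(a,a),\qquad b=(b,c),\qquad c=(b,a).
\end{equation}

\entry{$864\cong G_{874}$} Wreath recursion: $a=\s(c,c)$, $b=(c,b)$, $c=(b,a)$.

The states are involutions. The group is generated by $a$ together with
\[ B=aba=(cbc,\,c),\qquad C=bcb=(cbc,\,bab). \]
Apply Lemma~\ref{basis} with $h_0=cba$ and $h_1=b$. We have
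\[ h_1^{-1}ch_0=h_0^{-1}ch_1=a,\qquad h_0^{-1}(cbc)h_0=B,\qquad h_1^{-1}ch_1=C,\qquad h_1^{-1}(bab)h_1=a. \]
Therefore $a^\gamma=\s(a^\gamma,a^\gamma)$, $B^\gamma=(B^\gamma,C^\gamma)$ and $C^\gamma=(B^\gamma,a^\gamma)$. This is~\eqref{874}, so $G_{864}^\gamma=G_{874}$.

\entry{$882\cong G_{874}$} Wreath recursion: $a=\s(c,c)$, $b=(b,c)$, $c=(b,a)$.

The states are involutions. The group is generated by $a$, $c$ and $B=cbc=(b,aca)$. Apply Lemma~\ref{basis} with $h_0=c$ and $h_1=a$. We have
\[ h_1^{-1}ch_0=h_0^{-1}ch_1=a,\qquad h_0^{-1}bh_0=B,\qquad h_1^{-1}(aca)h_1=c,\qquad h_1^{-1}ah_1=a. \]
So $a^\gamma,B^\gamma,c^\gamma$ satisfy~\eqref{874}, and $G_{882}^\gamma=G_{874}$.

\medskip
For the other seven isomorphisms, let $L=G_{821}$ be the lamplighter group, generated by $l=\s(m,l)$ and $m=(m,l)$. It contains $\s=lm^{-1}$ and $(\s,\s)=m\s m^{-1}$. The inverse generators satisfy $l^{-1}=\s(l^{-1},m^{-1})$ and $m^{-1}=(m^{-1},l^{-1})$.

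\entry{$966=G_{740}$} The states of $[740]$ are $l$, $m$ and $(l,l)$. Those of $[966]$ are $l$, $m$ and $(m,m)$. Since $(l,l)=(\s,\s)(m,m)$, the two groups coincide.

\entry{$939=G_{957}=G_{2361}=G_{2365}$} In each of these automata the states $a,c$ are $l,m$, except in $[2365]$, where they are $l^{-1},m^{-1}$. The third state $b$ and an element $\tau$ are as follows.
\[
\begin{array}{c|cccc}
n&939&957&2361&2365\\\hline
b&(m,b)&(b,m)&\s(b,l)&\s(b,l^{-1})\\
\tau&bl^{-1}&l^{-1}b&bm^{-1}&bm
\end{array}
\]
In every case $\tau=\s(\tau,1)$. So $\tau$ is the same automorphism in all four cases, and each group equals $\langle L,\tau\rangle$.

\entry{$2199\cong G_{741}$} Wreath recursion: $a=\s(c,a)$, $b=\s(b,a)$, $c=(a,a)$.

Here $c=a^{-2}$ by~\cite{B}, so the group is generated by $a$ and $d=(ba)^{-1}=(a,d)$. Exchanging the letters gives $a=\s(a,a^{-2})$ and $d=(d,a)$. Lemma~\ref{basis} with $h_0=1$ and $h_1=a^3$ turns this into $a=\s(a^{-2},a)$, $d=(d,a)$. The last recursion defines $G_{741}$.

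\entry{$2395=G_{937}$} Both automata contain the involutions $a=\s(a,a)$ and $c=(c,a)$. In $[2395]$ we have $b=\s(c,b)$, and we put $d=ba$. In $[937]$ we have $b=(c,b)$, and we put $d=caba$. In both cases $d=(d,ca)$, and the group is $\langle a,c,d\rangle$.

\entry{$2401\cong G_{920}$} The states of $[2401]$ are $l^{-1}$, $m^{-1}$ and $b=\s(m^{-1},b)$. Put $f=b^{-1}m^{-1}$. After exchanging the letters, the states of $[920]$ are $l^{-1}$, $m^{-1}$ and $c=(l^{-1},c)$. Put $f=c^{-1}l^{-1}$. In both cases $f=\s(f,\s)$, and the group is $\langle L,f\rangle$.

\begin{proof}[Proof of Theorem~\ref{upper}]
The table of equivalence classes in~\cite{B} assigns to every $(3,2)$-automaton one of $122$ representatives that generates an isomorphic group. Fifteen of these representatives have been merged above into six classes:
\[ \{740,966\},\ \{741,2199\},\ \{864,874,882\},\ \{920,2401\},\ \{937,2395\},\ \{939,957,2361,2365\}. \]
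This leaves at most $122-9=113$ groups.
\end{proof}

\subsection{Abelianizations}

To use Proposition~\ref{inv} we need to know $A(G)$. Let $F$ be the free group on $p,q$ for Table~\ref{t1}, and on $a,b,c$ for Table~\ref{t2}. A \emph{relation} is a word that acts trivially on the tree. Relations are inactive, and their sections are relations.

Let $v$ be an active element among $p,q,r$. The subgroup of inactive words is generated by $u$, $vuv^{-1}$ and $v^2$. For Table~\ref{t2} one adds $g$ and $vgv^{-1}$, where $g$ is the inactive state with equal sections. Hence the differences $[w_0]-[w_1]$, for inactive $w$, form the subgroup $\Z\nu$. Also, $[w]\in M$ implies $[w_0],[w_1]\in M$.

\begin{lemma}\label{odd}
If $\Delta$ is odd and $d_1\neq0$, then no relation has a nonzero class in $M$.
\end{lemma}

\begin{proof}
Let $\Lambda\le M$ consist of the classes of relations that lie in $M$. From $T[w]=2[w_1]+([w_0]-[w_1])$ we get
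\[ T\Lambda\le2\Lambda+(\Lambda\cap\Z\nu). \]
The index of $T\Lambda$ in $\Lambda$ divides $\Delta$, so it is odd. Hence $\Lambda=2\Lambda+(\Lambda\cap\Z\nu)$, which forces $\Lambda/(\Lambda\cap\Z\nu)$ to be finite. Thus $\Lambda\le\Q\nu$. Since $\Lambda$ is $T$-invariant and $\nu$ is not an eigenvector, $\Lambda=0$.
\end{proof}

The next two lemmas use shortest relations, as in Boltenkov's treatment of $G_{2396}$ in~\cite{B}.

\begin{lemma}\label{even}
For $n=779,883,887$, every relation in $p,q$ has class $0$ in $M$.
\end{lemma}

\begin{proof}
Let $o$ denote the order of an element. The recursions give the following.
\begin{itemize}
\item For $n=779$: $o(p)=2o(q)\geq2o(p)$.
\item For $n=883$: $o(r)=2o(p)$ and $o(p)=2o(r^2)\ge o(r)$.
\item For $n=887$: $o(r)=2o(p)$ and $o(p)=2o(q^2)\ge o(q)\ge o(r)$.
\end{itemize}
So $q$ has infinite order in the first case, and $p$ has infinite order in the other two.

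Identify $F$ with the subgroup of even words in $\langle a,b,c\mid a^2,b^2,c^2\rangle$. Call a word in $a,b,c$ \emph{minimal} if it is a shortest even relation with nonzero class, and suppose that one exists. Minimal words are cyclically reduced, and their cyclic shifts are minimal. Sections, computed letter by letter, have the same length as the word. So a section of a minimal word is minimal whenever its class is nonzero.

Call a minimal word \emph{split} if both of its sections have nonzero class. Suppose that $w$ is minimal and not split. Since $\Delta\neq0$, exactly one section $w'$ has nonzero class, and $[w']=T[w]\in\Z\nu$. Then $T[w']\notin\Z\nu$, so $w'$ is split. Thus, if some minimal word is not split, there is a split word with class in $\Z\nu$.

Let $n=883$ or $887$, so that $\nu=[p]$. As $r=ca$ has a trivial section, the letters $a$ and $c$ are never cyclically adjacent in a split word. Up to a cyclic shift, a split word is therefore a product of $i$ factors $ba$ and $j$ factors $bc$. Its class is $-i[p]+j[q]$, and $j>0$ because $p$ has infinite order. This class is not in $\Z\nu$, so all minimal words are split. But $bc=q$ has the section $r=ca$. Hence one of the sections of a split word contains $ca$, although it is split itself. This is a contradiction.

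For $n=779$ we have $\nu=-[q]$, and $p=ab$ has a trivial section. Up to a cyclic shift, a split word is a product of factors $cb$ and $ca$. At least one factor $ca$ occurs, because $q$ has infinite order, so the class is not in $\Z\nu$. Again all minimal words are split. Since $ca$ has the section $ab$, we reach the same contradiction.
\end{proof}

The use of periodic tails in the next proof follows~\cite{B} and~\cite{DER}.

\begin{lemma}\label{rank3}
For $n=744,749,753,885,965,969$ we have $A(G_n)=\Z^3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{odd}, it suffices to show that every relation has exponent sum $0$. Let $w$ be a shortest relation with positive exponent sum. The sections of $w$ at all vertices are again such relations, so they are cyclically reduced. By Table~\ref{t2}, each of $p,q,r$ has a freely trivial section at some vertex. Hence $w$ has no cyclic subword $xy^{-1}$ with $x,y\in\{a,b,c\}$, and so $w$ is positive. Every state leads to $a$, so after passing to a section we may assume that $w$ contains $a$.

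Let $Y\subset X^\omega$ be the set of sequences that are eventually periodic with one of the periods listed below.
\[
\begin{array}{c|cccc}
n&744,\ 753&885,\ 965&749&969\\\hline
\text{periods}&1,\ 01&0&011&001,\ 011\\
\xi&0^\infty&1^\infty&(001)^\infty&1^\infty\\
a(\xi)&(10)^\infty&0^\infty&(101)^\infty&(011)^\infty
\end{array}
\]
Feeding these periods to the automaton shows that every state maps $Y$ into $Y$. Since $\xi\notin Y$ and $a(\xi)\in Y$, the inclusion $a(Y)\subset Y$ is strict. Therefore $w(Y)\neq Y$, a contradiction.
\end{proof}

By Lemmas~\ref{odd} and~\ref{even}, $A(R_n)=M$ for every $n\ne775$ in the tables. In these cases $y$ has infinite order. The same is true for $n=775$, where $p$ is active, $p^2=(pr,rp)$ and $pr=(p,r)$. By (a), (b) and Lemma~\ref{wb}, \emph{all the groups $R_n$ and $G_n$ in the tables are weakly branch}.

\subsection{Non-isomorphic groups}

We exhibit four families, with $26$, $15$, $10$ and $13$ members. By the \emph{rank} of a group $G$ we mean the rank of $A(G)$.

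\entry{I. Virtually solvable and virtually free groups} The descriptions below are from~\cite{B}, except for those of $G_{2193}$ and $G_{2372}$, which are from~\cite[Theorem~1.1]{GS}.

There are six finite groups, for $n=1,730,748,802,847,1090$. There are two groups containing a nonabelian free subgroup of finite index, namely $G_{2240}=F_3$ and $G_{846}=C_2*C_2*C_2$.

Next come eleven infinite virtually abelian groups. The groups $G_{731}=\Z$ and $G_{820}=D_\infty$ are virtually $\Z$. The groups $G_{752}$ and $G_{968}$ are virtually $\Z^3$ and $\Z^5$. The first level stabilizer of $G_{2229}$ is a subdirect product of two copies of the rotation group $\Z^2\rtimes C_4$, and it meets each factor nontrivially. Nontrivial normal subgroups of $\Z^2\rtimes C_4$ have finite index, so $G_{2229}$ is virtually $\Z^4$.

The other six are virtually $\Z^2$. Three of them have positive rank: $G_{771}=\Z^2$, the Klein bottle group $G_{2212}$, and $G_{750}$, which has torsion. The remaining three are generated by involutions. Of these, $G_{739}$ contains $C_2\times C_2$, whereas $G_{838}$ and $G_{2277}$ have torsion-free subgroups of index $2$. The group $G_{838}$ contains the Klein bottle group, while all torsion-free subgroups of $G_{2277}=\Z^2\rtimes\{\pm1\}$ are abelian.

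Finally, there are seven solvable groups of exponential growth. The groups $G_{870}=BS(1,3)$ and $G_{2294}=BS(1,-3)$ are torsion-free and have different abelianizations. The group $G_{2372}=BS(1,3)\rtimes C_2$ has torsion and contains $BS(1,3)$. The last four are
\[ G_{821}=L,\qquad G_{740}\le(L\times L)\rtimes C_2,\qquad G_{891}=L\rtimes C_2,\qquad G_{2193}=L'\rtimes C_2, \]
where $L=\bigl(\bigoplus_\Z C_2\bigr)\rtimes\Z$ and $L'=\bigl(\bigoplus_\Z C_2^2\bigr)\rtimes\Z$. They have torsion and are virtually torsion-by-abelian, so they do not contain $BS(1,3)$.

The groups $L$ and $G_{740}$ have positive rank. For $G_{740}$, add the exponent sums in $l,m$ of the two sections. The group $G_{740}$ contains the element $\s m^{-1}(l,l)=\s(m^{-1}l,1)$ of order $4$, while $L$ has no such element.

The groups $G_{891}$ and $G_{2193}$ are generated by elements of finite order. Indeed, in $[2193]$ we have $b=\s(a,a)$, $c=(a,a)$, $a^2=(bc,cb)$ and $bc=cb=\s(a^2,a^2)$, so $a^4=1$. The quotient of either group by the torsion subgroup of $L$ or $L'$ is therefore $D_\infty$. Hence $L$, respectively $L'$, is the only subgroup of index $2$ and positive rank. These two subgroups have different abelianizations.

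This gives $6+2+11+7=26$ pairwise non-isomorphic groups. None of them is isomorphic to a weakly branch group.

\entry{II. Weakly branch groups generated by involutions} This family consists of the fourteen groups in Table~\ref{t1} and $G_{2233}$.

The group $G_{2233}$ is generated by the involutions $a=\s(a,a)$, $c=(a,a)$ and $d=ba=(d,\s)$, where $\s=ac$. It is self-replicating and not balanced. Since $(dc)^2=((da)^2,1)$, its quotient by $K(G_{2233})$ is a quotient of $C_2\times D_\infty$. The active element $d\s$ has square $(d\s,\s d)$, so it has infinite order. So does $da$, because $(da)^2$ has the section $d\s$. By Lemma~\ref{wb}, $G_{2233}$ is weakly branch.

Consider a group generated by three involutions. A subgroup of index $2$ that contains one of them is generated by involutions and at most one further element, so it has rank at most $1$. Only one other subgroup of index $2$ is possible, namely the one generated by the even words. For $G_{775}$ and $G_{2233}$ it also has rank at most $1$, since $(ac)^2=1$. These two groups differ from each other by Proposition~\ref{inv}, because only the first is balanced.

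For the other thirteen groups, $R_n$ has rank $2$. It is proper, since $G_n$ has rank $0$. So $R_n$ is the unique subgroup of index $2$ and rank $2$, and it remains to compare the groups $R_n$. Among them only $R_{779}$ is balanced. The other twelve have pairwise different triples $(d_1,d_2,d_3)$, so they are pairwise non-isomorphic by Proposition~\ref{inv}.

\entry{III. Weakly branch groups with two generators} By~\cite{B},
\[ G_{849}\cong R_{874},\quad G_{929}\cong R_{937},\quad G_{2841}\cong R_{883},\quad G_{2850}\cong R_{856},\quad G_{2853}\cong R_{775}. \]
The first four have rank $2$, with triples $(1,1,2)$, $(1,2,3)$, $(2,0,4)$ and $(5,5,10)$.

We add five more groups. The Basilica group $G_{852}$ is generated by $a=\s(c,1)$ and $c=(1,a)$. Here $T$ exchanges $[a]$ and $[c]$, and $\nu=-[a]$, so the triple is $(1,0,1)$.

Each of $G_{741},G_{777},G_{2203},G_{2239}$ is generated by an active element $a$ with sections $a,a^{-2}$ and an inactive element $d$ with sections $d,a^\kappa$. In this order, take
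\[ d=b,\ b,\ b^{-1}a,\ ba\qquad\text{and}\qquad\kappa=1,\ -2,\ -3,\ -4. \]
Then $T[a]=-[a]$, $T[d]=[d]+\kappa[a]$ and $\nu=\pm([d]-\kappa[a])$. The triple is $(3|\kappa|,0,3|\kappa|)$. Moreover, $a^2=(a^{-1},a^{-1})$, so $da^{-\kappa}\in K(G)$.

These five groups are self-replicating and not balanced, they have $\Delta=-1$, and $K(G)$ contains an element of a basis. The proof of Lemma~\ref{odd} applies to their two-generator recursions and shows that they have rank $2$. By Lemma~\ref{wb} they are weakly branch.

The nine triples are different, so the nine groups of rank $2$ are pairwise non-isomorphic. They differ from the groups of family II, which have rank $0$.

The tenth group, $R_{775}$, is balanced and has rank at most $1$. By Proposition~\ref{inv}, the only groups in family II to which it could be isomorphic are $G_{775}$ and $G_{779}$. Both of these need three generators. Indeed, $G_{779}$ maps onto $\Z^2\rtimes\{\pm1\}$, and $G_{775}$ acts on the third level as $D_4\times C_2$.

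\entry{IV. The thirteen groups of Table~\ref{t2}} By Lemma~\ref{odd}, the classes of relations form a $T$-invariant subgroup of $\Z^3$ that meets $M$ trivially. Since $T$ doubles the coordinate sum, this subgroup lies in $\Z e$. Thus $A(G_n)$ is either $\Z^3$ or $\Z^3/\Z e$. In particular, $G_n$ is not isomorphic to a group of family II or to $R_{775}$.

Suppose first that $A(G_n)=\Z^3/\Z e$. Then $M$ embeds in $A(G_n)$ with index $k$, so the triple of $G_n$ is $k(d_1,d_2,d_3)$. By Lemma~\ref{rank3}, only the following cases can occur.
\[
\begin{array}{c|ccccccc}
n&2207&2209&888&2213&2236&776&2234\\\hline
\text{triple}&7,7,0&21,21,0&9,18,27&36,72,108&5,0,5&10,0,10&25,0,25
\end{array}
\]
These triples differ from one another and from the nine triples in family III.

It remains to compare two isomorphic groups $G,G'$ of Table~\ref{t2} that have rank $3$. Here
\[ A(G)/(N+T^jN)\cong\Z\oplus M/(\Z\nu+\Z T^j\nu), \]
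so the two rows have the same triple $(d_1,d_2,d_3)$. If the rows are different, the table shows that $d_1=1$ and that they have the same $k$.

Take $\theta_i$ as in Proposition~\ref{inv}, and write $\theta_0e=\lambda e'+\mu$ with $\lambda\in\frac1k\Z$ and $\mu\in\frac1kM'$. Then
\[ \theta_ie=2^{-i}T'^i\theta_0e=\lambda e'+2^{-i}T'^i\mu, \]
so $2^{-i}T'^i\mu\in\frac1kM'$ for every $i$. As $\Delta'$ is odd, $\mu=0$. Hence $\theta_1$ sends $e$, $\nu$ and $T\nu$ to $\pm e'$, $\pm\nu'$ and $\pm T'\nu'$.

In $A(G)/(N+kA(G))$ the element $T\nu$ has order $k$, and $e=\beta T\nu$. It follows that $\beta\equiv\pm\beta'\pmod k$. No two different rows with the same triple satisfy this congruence. So the thirteen groups are pairwise non-isomorphic, and they differ from all groups in families I--III.

\begin{proof}[Proof of Theorem~\ref{lower}]
The four families contain $26+15+10+13=64$ pairwise non-isomorphic groups generated by $(3,2)$-automata.
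\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Suppose that all states have order at most $2$. An active state $\s(x,y)$ satisfies $xy=1$, so $x$ and $y$ define the same automorphism. We may therefore assume that both arrows leaving each active state have the same end. Conversely, in such an automaton all states have order at most $2$. The table of equivalence classes in~\cite{B} assigns to these automata the $28$ numbers in the first list, together with $864$ and $882$. The last two give groups isomorphic to $G_{874}$.

If a state is trivial, we may assume that both of its arrows are loops. The same table assigns to these automata the $16$ numbers in the second list.

All numbers in both lists belong to families I--III, so the groups in each list are pairwise non-isomorphic.
\end{proof}

\end{document}
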